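# The canonical Green current of an abelian scheme by convolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maillot and Rössler proved that the zero section of an abelian scheme carries a unique class of Green currents satisfying three axioms. We give a short formal proof. The class is $h-h\star\nu$, where $\nu$ is the curvature prescribed by the axioms, $h$ is any Green current with that curvature, and $\star$ is convolution. We also show that the arithmetic axiom follows from the other two, and use this to recover the remaining theorems of their paper.

## 1. Statement and earlier work

Let $S$ be a regular scheme, flat and quasi-projective over an arithmetic ring $R$. Let $A\to S$ be an abelian scheme of relative dimension $g\ge1$. Write $\pi:B=A^\vee\to S$ for its dual, $O\subset B$ for the zero section, and $\delta=\delta_{O(\mathbb C)}$. Products are over $S$, and Chow groups have rational coefficients.

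Let $\overline P$ be the Poincaré bundle on $A\times B$, with the metric that is flat along the fibres of $p:A\times B\to B$ and respects the rigidification along $0\times B$. Put $\ell=\widehat c_1(\overline P)$ and
$$\xi=(-1)^g\,p_*\big(\widehat{\rm ch}(\overline P)\big)^{(g)}=\frac{(-1)^g}{(2g)!}\,p_*(\ell^{2g})\in\widehat{\rm CH}^g(B).$$

As usual, $\widetilde D^{j,j}(B_{\mathbb R})$ is the space of real $(j,j)$-currents on $B(\mathbb C)$ with $F_\infty^*=(-1)^j$, modulo ${\rm im}\,\partial+{\rm im}\,\bar\partial$. Its analogue for smooth forms is $\widetilde A^{j,j}$. A *Green class* for $O$ is an $h\in\widetilde D^{g-1,g-1}(B_{\mathbb R})$ such that $dd^ch+\delta$ is smooth, where $dd^c=\frac i{2\pi}\partial\bar\partial$.

**Theorem 1** (Maillot–Rössler [MR, Theorem 1.1]). *There is a unique $\mathfrak g=\mathfrak g_A\in\widetilde D^{g-1,g-1}(B_{\mathbb R})$ such that*

* (a) *$\mathfrak g$ is a Green class for $O$;*
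* (b) *$(O,\mathfrak g)=\xi$ in $\widehat{\rm CH}^g(B)$;*
* (c) *$[n]_*\mathfrak g=\mathfrak g$ for all $n\ge2$.*

**Earlier work.** The proof in [MR] uses the Deligne–Beilinson cohomology of $B(\mathbb C)$, defined through a normal crossings compactification. It factors the regulator on a higher Chow group through this cohomology, finds the eigenvalues of $[n]_*$ by the Leray spectral sequence, and inverts $1-[n]_*$. It also quotes arithmetic Riemann–Roch to get $[n]_*\xi=\xi$.

The later papers [KR, Sc, KS] take Theorem 1 as input. Kings and Scarponi [KS] characterise $\xi$ as the only lift of $[O]$ killed by a power of $[n]^*-n^{2g}$, and obtain another uniqueness proof. They use the Deninger–Murre decomposition of motivic cohomology, and they retain an axiom in $\widehat{\rm CH}^g(B)$.

**What is new.** The proof of Theorem 1 in §§2–3 uses no Deligne or motivic cohomology, regulator, compactification, spectral sequence or arithmetic Riemann–Roch theorem. Its inputs are the Gillet–Soulé formalism and classical facts about $P$, which [MR] also uses. The remaining steps are a binomial expansion and an integration by parts.

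In §4 we prove the following strengthening, which to my knowledge is new.

**Theorem 2.** *Fix a single integer $n\ge2$.*

1. *$\mathfrak g$ is the only Green class for $O$ fixed by $[n]_*$. Thus (b) follows from (a) and (c).*
2. *$\xi$ is the only $x\in\widehat{\rm CH}^g(B)$ with $[n]_*x=x$ and $\pi_*x=1$.*

Sections 5–7 are applications: they recover Theorems 1.2 and 1.3 of [MR]. They are not needed for Theorems 1 and 2.

Convolution and weight arguments for cycles go back to Bloch, Beauville [Be] and Deninger–Murre [DM]. Künnemann [Kü] used them for Arakelov Chow groups over rings of integers.

## 2. Standard input

We use the following facts from [GS1, 1.2.4, 1.3.5, 3.3.5, 3.6.1, 4.2.3, 4.4.3].

**(F1)** Every cycle has a Green class, and any two differ by the class of a smooth form. With $a(\alpha)=(0,\alpha)$, the sequence
$$\widetilde A^{j-1,j-1}\xrightarrow{a}\widehat{\rm CH}^j\to{\rm CH}^j\to0$$
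is exact.

**(F2)** Arithmetic Chow groups form commutative rings. They have pull-backs, and push-forwards along proper generically smooth maps. The projection formula and flat base change hold. The curvature map $\omega(Z,k)=dd^ck+\delta_Z$ commutes with these operations. If $Y$ and $Z$ meet properly, and $k$ is represented by a form of logarithmic type (which is always possible), then
$$(Y,h)\cdot(Z,k)=\big(Y\cdot Z,\ \delta_Y\wedge k+h\wedge\omega(Z,k)\big).$$
The second entry on the right is the star product $h*k$.

We also use two classical properties of $P$ ([Mu, §§8, 13], [La, Lemme 1.2.5]).

**(F3)** There are rigidified isomorphisms $P(x,b+b')\simeq P(x,b)\otimes P(x,b')$ and $P(nx,b)\simeq P(x,b)^{\otimes n}$. They are isometries, because the metrics on both sides are flat along the compact fibres of $A$ and agree at $x=0$.

**(F4)** $Rp_*P$ is a line bundle on $O$, placed in degree $g$.

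By (F3), $(1\times[n])^*\ell=n\ell$, so $[n]^*\xi=n^{2g}\xi$. Since $[n]_*[n]^*=n^{2g}$, we get
$$[n]_*\xi=\xi.\tag{1}$$

The relative tangent bundle of $p$ comes from $S$. So (F4) and the ordinary Grothendieck–Riemann–Roch theorem give $p_*{\rm ch}(P)=(-1)^g[O]$ plus terms of higher codimension. By (F1),
$$\xi=(O,h_0)\ \text{ for some Green class }h_0.\tag{2}$$
In particular $\pi_*\xi=1$. Put $\nu=\omega(\xi)$ and
$$\mathcal G=\{h\in\widetilde D^{g-1,g-1}(B_{\mathbb R}) : dd^ch+\delta=\nu\}.$$
This set contains $h_0$. It is stable under $[n]_*$, which fixes both $\delta$ and $\nu$.

## 3. Proof of Theorem 1

Let $q_1,q_2,m:B\times B\to B$ be the projections and the addition. Define the convolution
$$x\star y=m_*(q_1^*x\cdot q_2^*y)=q_{2*}\big(q_1^*x\cdot(q_2-q_1)^*y\big).$$
This makes sense for two arithmetic cycle classes, and also for a current $x$ and a smooth form $y$. It is commutative on cycle classes and on smooth forms of even degree. We have $\delta\star y=y$. Since $[n]$ is a homomorphism, $[n]_*(x\star y)=[n]_*x\star[n]_*y$. Since $\nu$ is closed of pure type, convolution with $\nu$ is well defined on $\widetilde D$.

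**Lemma 3.** *Let $n\ge2$.*

1. *If $x\in\widehat{\rm CH}^g(B)$ is fixed by $[n]_*$ and $\pi_*x=1$, then $x\star\xi=\xi$.*
2. *If $h\in\widetilde D^{g-1,g-1}(B_{\mathbb R})$ is fixed by $[n]_*$, then $h\star\nu=0$.*

*Proof.* Let $\ell_1,\ell_2$ be the two pull-backs of $\ell$ to $A\times B\times B$, and let $p'$ be the projection to $B\times B$. By (F3) and the binomial theorem,
$$(q_2-q_1)^*\xi=\frac{(-1)^g}{(2g)!}\,p'_*\big((\ell_2-\ell_1)^{2g}\big)=\sum_{k=0}^{2g}\xi_k,$$
where $\xi_k$ is the term containing $\ell_1^k$. Thus $\xi_0=q_2^*\xi$ and $([n]\times1)^*\xi_k=n^k\xi_k$.

Put $F_k(x)=q_{2*}(q_1^*x\cdot\xi_k)$. Base change and the projection formula give $F_k([n]_*x)=n^kF_k(x)$. If $x$ is fixed by $[n]_*$, then $F_k(x)=0$ for $k>0$, so
$$x\star\xi=F_0(x)=(\pi^*\pi_*x)\cdot\xi.$$
This proves 1. The same computation with the closed forms $\omega(\xi_k)$ gives $h\star\nu=(\pi^*\pi_*h)\wedge\nu$. Here $\pi_*h=0$, because $h$ has degree less than $2g$. ∎

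**Lemma 4.** *Let $h$ be a Green class for $O$ and let $x\in\widehat{\rm CH}^g(B)$. Then $h\star\omega(x)$ is the class of a smooth form, and*
$$(O,h)\star x=x+a\big(h\star\omega(x)\big).$$

*Proof.* Write $x=(Z,k)$ and let $i:B=O\times B\to B\times B$ be the inclusion. The cycles $O\times B$ and $B\times Z$ meet properly, with product $i_*Z$. By (F2),
$$q_1^*(O,h)\cdot q_2^*x=\big(i_*Z,\ i_*k+q_1^*h\wedge q_2^*\omega(x)\big).$$
Since $m\circ i={\rm id}$, the push-forward by $m$ is the arithmetic cycle $(Z,\,k+h\star\omega(x))$. Smoothness follows from (F1). ∎

**Lemma 5.** *The class $h-h\star\nu$ is the same for all $h\in\mathcal G$.*

*Proof.* Let $h,h'\in\mathcal G$. By (F1), $h-h'$ is represented by a smooth form $\alpha$, and $dd^c\alpha=0$. Represent $h$ by a current. Modulo ${\rm im}\,\partial+{\rm im}\,\bar\partial$,
$$\alpha\star\nu-\alpha=(\nu-\delta)\star\alpha=(dd^ch)\star\alpha\equiv h\star dd^c\alpha=0.$$
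The congruence comes from applying $m_*$ to the identity
$$\partial\bar\partial u\wedge v-u\wedge\partial\bar\partial v=\partial(\bar\partial u\wedge v)+\bar\partial(u\wedge\partial v)$$
with $u=q_1^*h$ and $v=q_2^*\alpha$. ∎

*Proof of Theorem 1.* Define
$$\boxed{\ \mathfrak g=h-h\star\nu\quad\text{for any }h\in\mathcal G.\ }$$

*Properties (a) and (b).* By (1), (2) and Lemmas 3 and 4,
$$\xi=\xi\star\xi=(O,h_0)\star\xi=\xi+a(h_0\star\nu).$$
So $h_0\star\nu$ is a smooth class killed by $a$. Hence $\mathfrak g=h_0-h_0\star\nu$ is a Green class, and $(O,\mathfrak g)=\xi$.

*Property (c).* Since $[n]_*\nu=\nu$ and $[n]_*h_0\in\mathcal G$,
$$[n]_*\mathfrak g=[n]_*h_0-([n]_*h_0)\star\nu=\mathfrak g.$$

*Uniqueness.* If $h$ satisfies (a) and (b), then $h\in\mathcal G$. If it also satisfies (c), then $h\star\nu=0$ by Lemma 3. Thus $h=h-h\star\nu=\mathfrak g$. ∎

Uniqueness used (b) only through the equation $dd^ch+\delta=\nu$. This proves the Supplement to [MR, Theorem 1.1], without its hypothesis that $S$ be proper.

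## 4. Proof of Theorem 2

Over a small open set $U\subset S(\mathbb C)$, an oriented basis of the period lattice gives *flat coordinates* $(s,y)\in U\times\mathbb R^{2g}/\mathbb Z^{2g}$ on $B(\mathbb C)$. In these coordinates $[n](s,y)=(s,ny)$. The sections $y={\rm const}$ are holomorphic.

**Lemma 6.** *A smooth $2g$-form $\eta$ with $[n]_*\eta=\eta$ and $\pi_*\eta=1$ equals $dy_1\wedge\dots\wedge dy_{2g}$. In particular, $\eta=\nu$.*

*Proof.* Let $\sum_\mu f_\mu(s)e^{2\pi i\mu\cdot y}$ be the coefficient of $ds_I\wedge dy_J$ in $\eta$. Invariance under $[n]_*$ says that $f_\mu=n^{2g-|J|}f_{n\mu}$. Fourier coefficients of smooth functions decay rapidly, so iterating gives $f_\mu=0$ for $\mu\neq0$. The same equation gives $f_0=0$ unless $|J|=2g$. The one remaining coefficient is $\pi_*\eta=1$. Finally, $\nu$ itself satisfies the hypotheses. ∎

If $h$ is a Green class fixed by $[n]_*$, Lemma 6 applies to $dd^ch+\delta$. Hence $h\in\mathcal G$, and $h=\mathfrak g$ by Lemma 3 as before.

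If $x$ is as in part 2, Lemma 6 gives $\omega(x)=\nu$. Lemmas 3 and 4 then give
$$\xi=x\star\xi=(O,\mathfrak g)\star x=x+a(\mathfrak g\star\nu)=x.\qquad∎$$

## 5. An explicit representative

By Theorem 2, we can recognise $\mathfrak g$ by a purely analytic test. We apply it to a theta integral of the kind used by Köhler [Kö].

Let $E={\rm Lie}(B/S)(\mathbb C)$, with a conjugation-invariant hermitian metric and its Chern connection $\nabla$. Let $v$ be the tautological section on the total space of $E$. For a form $\eta$ on $E$, write $\eta_u$ for its pull-back by $v\mapsto\sqrt u\,v$. On $\Lambda^\bullet E$, let $N$ be the degree operator and put
$$C_u=\nabla+\sqrt u\,\big(v\wedge{}+(v\wedge)^*\big).$$
Let $\Phi$ multiply $(j,j)$-forms by $(2\pi i)^{-j}$.

We quote the Mathai–Quillen formulas, which hold for any hermitian holomorphic bundle of rank $g$ [BGS, §3]. That reference uses $\Lambda^\bullet E^\vee$; we translate by $\Lambda^kE=\Lambda^{g-k}E^\vee\otimes\det E$.

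**(MQ)** There are natural real forms $\varphi,\psi$ on $E$, of types $(g,g)$ and $(g-1,g-1)$. Their coefficients are $e^{-|v|^2}$ times polynomials in $v,\bar v$. The form $\varphi$ has fibre integral 1, and
$$u\,\partial_u\varphi_u=-dd^c\psi_u,\tag{3}$$
$$\Phi\,{\rm Str}\big(Ne^{-C_u^2}\big)=(-1)^g\,{\rm Td}(\overline E^\vee)^{-1}\psi_u+Q\,\varphi_u,\tag{4}$$
where $Q$ is a characteristic form of $\overline E$.

For $\eta=\varphi$ or $\psi$, put $\Theta_\eta(u)=\exp_*\eta_u$, summing over the sheets of $\exp:E\to B(\mathbb C)$. By Poisson summation, a term $f(s,y)\,ds_I\wedge dy_J$ of $\eta$ contributes the coefficient
$$u^{|J|/2}\sum_{\mu\in\mathbb Z^{2g}}f\big(s,\sqrt u(y+\mu)\big)=u^{|J|/2-g}\sum_{\mu\in\mathbb Z^{2g}}\widehat f\big(s,\mu/\sqrt u\big)e^{2\pi i\mu\cdot y}.$$
For $\psi$ we have $|J|\le2g-2$. The two sides give the following locally uniform estimates.

* As $u\to\infty$, both $\Theta_\eta(u)$ decay exponentially off $O$, with all derivatives. We have $\Theta_\varphi(u)\to\delta$. The coefficients of $\Theta_\psi(u)$, and all their $s$-derivatives, have fibrewise $L^1$-norm $O(1/u)$.
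* As $u\to0$, $\Theta_\eta(u)$ is a finite sum of smooth forms times powers $u^{|J|/2-g}$, up to an error rapidly decreasing in $C^\infty$. For $\psi$, all these exponents are negative.

We can therefore define a current
$$\gamma=\operatorname*{CT}_{\varepsilon\to0}\int_\varepsilon^\infty\Theta_\psi(u)\,\frac{du}u,\tag{5}$$
where CT is the limit after discarding negative powers of $\varepsilon$. No $\log\varepsilon$ term occurs.

**Proposition 7.** *The current $\gamma$ represents $\mathfrak g$.*

*Proof.* By (3), $dd^c\gamma+\delta=\operatorname{CT}\Theta_\varphi(\varepsilon)$, which is smooth. Since $[n]\exp(v)=\exp(nv)$, we have $[n]_*\Theta_\psi(u)=\Theta_\psi(u/n^2)$. Replacing $\varepsilon$ by $\varepsilon/n^2$ does not change (5), so $[n]_*\gamma=\gamma$. Apply Theorem 2(1). ∎

## 6. Properties of the class

**Corollary 8** ([MR, Theorem 1.2]).

1. *For an isogeny $\iota:A\to A'$, we have $\iota^\vee_*\mathfrak g_{A'}=\mathfrak g_A$.*
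2. *Let $\overline L$ be a symmetric, relatively ample, rigidified line bundle on $A$ with its canonical metric, and let $\phi_L:A\to B$ be its polarisation. Then*
$$(O,\mathfrak g)=(-1)^gp_*\widehat{\rm ch}(\overline P)=\frac{\phi_{L*}\big(\widehat c_1(\overline L)^g\big)}{g!\sqrt{\deg\phi_L}}.$$
3. *If $S={\rm Spec}\,R$, then $\mathfrak g$ is a harmonic Green class for any translation-invariant Kähler metric.*
4. *The class $\mathfrak g$ is compatible with change of arithmetic ring.*
5. *$\mathfrak g_{A\times A'}={\rm pr}_1^*\mathfrak g_A*{\rm pr}_2^*\mathfrak g_{A'}$.*
6. *The class $\mathfrak g$ has a representative with wave front set in the conormal bundle of $O(\mathbb C)$.*
7. *For a morphism $S'\to S$ of arithmetic varieties, $B_{S'}(\mathbb C)\to B(\mathbb C)$ is transverse to $O(\mathbb C)$ and pulls $\mathfrak g_A$ back to $\mathfrak g_{A_{S'}}$.*

*Proof.* Parts 1, 4 and 5 follow from Theorem 2(1), since each candidate is a Green class for the zero section fixed by $[n]_*$. In part 5, the star product is
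$$i_*\mathfrak g_{A'}+{\rm pr}_1^*\mathfrak g_A\wedge{\rm pr}_2^*\nu_{A'},$$
where $i$ includes the second factor, and each summand is fixed.

For part 2, pull $\ell^j$ back by $[n]\times1$ and push it forward by $p$. This gives $n^jp_*\ell^j=n^{2g}p_*\ell^j$, so only $j=2g$ contributes to $p_*\widehat{\rm ch}(\overline P)$. The last class in the statement is fixed by $[n]_*$, since $[n]^*\overline L\simeq\overline L^{\otimes n^2}$. It has fibre degree 1, since $(L^g)=g!\sqrt{\deg\phi_L}$ on each fibre [Mu, §16]. Apply Theorem 2(2).

For part 3, the harmonic forms are the invariant forms, and $\nu$ is invariant by Lemma 6. For an invariant $(1,1)$-form $\kappa$, property (c) gives $\int\mathfrak g\wedge\kappa=\int\mathfrak g\wedge[n]^*\kappa=n^2\int\mathfrak g\wedge\kappa$. So this integral vanishes, as required.

For part 6, $\gamma$ is smooth off $O$, and its coefficients are smooth functions of $s$ with values in $L^1(dy)$. Their localised Fourier transforms therefore decay rapidly in the variable dual to $s$, uniformly in the variable dual to $y$. So the wave front set is conormal to $\{y=0\}$.

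For part 7, the map is an isomorphism on fibres, hence transverse to $O$. Pulling back $\gamma$ is substitution in $s$, and formula (5) commutes with this. ∎

## 7. Analytic torsion

Let $\lambda$ be a Kähler fibration form on $A(\mathbb C)\to S(\mathbb C)$ that is conjugation invariant and translation invariant on the fibres. Let $\overline\Omega$ be the relative cotangent bundle along the zero section, with the induced metric. Let $T$ be the class of the Bismut–Köhler torsion form of $\overline P$ over $B\setminus O$. Let $N_{2g}$ be twice the denominator of ${\rm B}_{2g}/2g$, where ${\rm B}_{2g}$ is the Bernoulli number.

**Corollary 9** ([MR, Theorem 1.3]).

1. *On $B\setminus O$, we have $\mathfrak g=(-1)^{g+1}{\rm Td}(\overline\Omega)\,T$.*
2. *Suppose $\lambda$ is the Chern form of a canonically metrised, relatively ample, rigidified line bundle. If $\sigma\in B(S)$ has order $n$ and is disjoint from $O$, then $g\,n\,N_{2g}\,\sigma^*T\in{\rm reg}_{\rm an}K_1(S)$.*

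*Proof of 1.* We follow Köhler's method [Kö] to compare $T$ with (5). The fibre cohomology vanishes, so by definition [BK, Def. 3.8],
$$T=-\frac d{dz}\Big|_{z=0}\frac1{\Gamma(z)}\int_0^\infty u^{z-1}\,\Phi\,{\rm Str}\big(N_ue^{-\mathbb B_u^2}\big)\,du,$$
by continuation from large ${\rm Re}\,z$. Here $\mathbb B_u$ is $\nabla+\sqrt u(\bar\partial+\bar\partial^*)$ plus a term linear in the curvature of the horizontal distribution. Likewise $N_u$ is $N$ plus a term linear in the horizontal part of $\lambda$.

The class $T$ depends on $\lambda$ only through its restriction to the fibres [BK, Thm. 3.10]. Take flat coordinates $(s,x)$ on $A$. As $\lambda$ is closed, that restriction is $\sum c_{ij}\,dx_i\wedge dx_j$ with constant $c_{ij}$. We replace $\lambda$ by this closed $(1,1)$-form. The horizontal distribution is then $dx=0$, and both extra terms vanish.

Identify $E$ with the bundle of invariant $(0,1)$-forms on the fibres of $A$, with its induced metric. Cup product with $\lambda$ is a holomorphic isomorphism $\Omega^\vee\to E$, isometric up to a constant. So the connection used on these forms is the Chern connection of $E$, and ${\rm Td}(\overline E^\vee)={\rm Td}(\overline\Omega)$.

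Flat coordinates on $E$ are given by $v(y)=2\pi i\,(y\cdot dx)^{0,1}$. The pull-back of $\overline P$ to $A\times E$ is the trivial smooth hermitian line bundle with connection $d+2\pi i\,y\cdot dx$. Indeed, this connection has curvature of type $(1,1)$, is trivial along $x=0$, and induces on each fibre the flat bundle $\exp v(y)$.

Now expand in Fourier series in $x$. The superconnection preserves each of the orthogonal subbundles $e^{2\pi i\mu\cdot x}\Lambda^\bullet E$. On such a subbundle $\bar\partial$ is $v(y+\mu)\wedge{}$, and the horizontal derivative is the Chern connection. Thus $\mathbb B_u$ is the direct sum of the $C_u$ over the sheets of $\exp$. By (4),
$$T=(-1)^{g+1}{\rm Td}(\overline\Omega)^{-1}Z_\psi'(0)-Q\,Z_\varphi'(0),\qquad Z_\eta(z)=\frac1{\Gamma(z)}\int_0^\infty u^{z-1}\Theta_\eta(u)\,du.$$
The expansion of $\Theta_\psi$ at $u=0$ has no constant term, so $Z_\psi'(0)=\gamma$. Integrating (3) by parts gives $zZ_\varphi(z)=dd^cZ_\psi(z)$, so $Q\,Z_\varphi'(0)$ is $dd^c$-exact. Proposition 7 completes the proof. ∎

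This proof avoids the arithmetic Riemann–Roch theorem, singular Bott–Chern classes, the equivariant curvature formula and Ma's composition formula, all of which [MR] uses here.

*Proof of 2.* We follow [MR], with shorter computations. Put $\tau={\rm Td}(\overline\Omega^\vee)$. The curvature formula [BK, Thm. 3.9] reads $dd^cT=-\tau\,p_*{\rm ch}(\overline P)=(-1)^{g+1}\tau\nu$. Part 1 gives $dd^cT=(-1)^{g+1}{\rm Td}(\overline\Omega)^{-1}\nu$. Since $\nu=dy_1\wedge\dots\wedge dy_{2g}$, we get $\tau={\rm Td}(\overline\Omega)^{-1}$. Hence $t:=\sigma^*T=(-1)^{g+1}\tau\,\sigma^*\gamma$.

Let $\overline M$ be the line bundle on $A$ given by $\sigma$. Its direct image in $\widehat K_0(S)$ is $-a(t)$, and $\overline M^{\otimes k}\simeq\overline M$ for positive $k\equiv1\pmod n$. For such $k$, the arithmetic Adams–Riemann–Roch theorem [Rö, Thm. 3.6] says that
$$\theta^k(\overline\Omega)\cdot\Psi^ka(t)=a(t)\quad\text{in }\widehat K_0(S)[1/k].$$
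Here $\Psi^k$ is the Adams operation and $\theta^k$ is the Bott class. The $R$-genus term vanishes, being the fibre integral of a form pulled back from $S$.

Let $D_k$ multiply $(j,j)$-forms by $k^j$. Then $\Psi^ka(t)=a(kD_kt)$ and ${\rm ch}\,\theta^k(\overline\Omega)=k^g\tau/D_k\tau$. So the left side is $k^{2g}a(t)$. It follows that $a(t)$ has finite order $e$, and that $v_r(e)\le v_r(k^{2g}-1)$ for every prime $r\nmid k$.

By von Staudt's theorem, $N_{2g}=2\prod_{(r-1)\mid2g}r^{1+v_r(2g)}$.

* If $r\mid 2n$, take $k=1+4n$. This gives $v_r(e)\le v_r(8gn)$.
* Otherwise, take $k\equiv1\pmod n$ to be a primitive root modulo $r^2$. This gives $v_r(e)\le v_r(N_{2g})$.

As $4\mid N_{2g}$, we obtain $e\mid2gnN_{2g}$. In the normalisation of [MR], the kernel of $a:\widetilde A(S_{\mathbb R})\to\widehat K_0(S)$ is $2\,{\rm reg}_{\rm an}K_1(S)$ [GS2, Thm. 6.2]. Dividing by 2 in the vector space $\widetilde A(S_{\mathbb R})$ gives the claim. ∎
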